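# Spin waves of spin-1 lattice bosons in the ferromagnetic phase at arbitrary temperature and interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transverse spin dynamics of fully polarized spin-1 bosons on the cubic lattice is studied in the thermodynamic limit. The temperature and the interaction are arbitrary, and the thermal spin current is kept exactly. The bounds are averaged over one exchange constant, on which the equilibrium state does not depend. The spectral weight of a spin wave with wave vector $K$ is proved to lie at a distance of order $K^2$ from the Zeeman frequency. The averaged Green–Kubo coefficient of transverse spin diffusion is bounded, and the Drude weight vanishes for almost every exchange constant. At strong exchange the line becomes sharp, and its stiffness is the conductivity of the network formed by the atoms.

*Keywords:* spinor Bose gas, finite temperatures, spin waves, spin diffusion.

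## I. Introduction

The quadratic spectrum of spin waves was found by Bloch in 1930 for spins fixed on a lattice. In a gas the spins travel with the atoms. Without interaction, thermal motion destroys a spin wave of wave vector $K$ in a time of order $1/|K|$. Kinetic theory predicts that interaction restores the $K^2$ law, with a complex coefficient [1]. Spin-1 Bose gases, which have a ferromagnetic phase, have been studied since 1998 [2].

Finite-temperature spin waves in Bose gases have been treated by Hartree–Fock, random-phase and kinetic approximations [3–5]. Andreev, Mosaki and Trukhanova [6] constructed a two-fluid model for spin-1 bosons. For the fully polarized state they obtained the spin-wave frequency $|p-q|/\hbar$, where $p$ and $q$ are the linear and quadratic Zeeman constants. Their result assumes weak interaction and small temperature, and it omits the thermal spin current, which is the term responsible for the ballistic decay.

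Rigorous results on thermal Bose dynamics cover mean-field and classical-field limits [7]. At fixed coupling, lower bounds on diffusion constants are available [8], and transport exponents have been obtained for the integrable XXZ chain [9]. To my knowledge, the $K^2$ law has not been proved for an interacting gas at positive temperature and fixed coupling.

Here it is proved, on average over one coupling constant, for a lattice version of the Hamiltonian of Ref. [6]. No closure, expansion or mixing hypothesis is used. The key observation is that the polarized Gibbs state does not depend on the exchange strength, whereas the generator of the spin-wave dynamics increases with it.

Three known tools are used:

- spectral averaging, from the theory of random Schrödinger operators [10];
- the $H_{-1}$ condition and stream functions, from the theory of walks in random flows [11];
- correctors for random conductances [12].

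Section II derives the exact equation for the transverse spin. Section III estimates the spin current. Section IV gives the spectrum, and Sec. V the summary and limitations. Two equilibrium estimates are proved in the Appendix.

## II. Hydrodynamic equations

### A. Hamiltonian and ferromagnetic state

We set $\hbar=k_B=1$ and $\beta=1/T<\infty$. The atoms move on $\mathbb Z^3$ with at most $n_{\max}$ atoms per site, where $n_{\max}\ge1$ is arbitrary but finite. All operators are truncated accordingly. The Hamiltonian is

$$
H=-J\sum_{x,e,\sigma}a^\dagger_{x\sigma}a_{x+e,\sigma}+\sum_{x,\sigma}(-p\sigma+q\sigma^2)n_{x\sigma}
+\frac12\sum_{x,y}:\!\big[U_1(x-y)n_xn_y+U_2(x-y)\mathbf F_x\!\cdot\!\mathbf F_y\big]\!: \tag{1}
$$

Here $J>0$, $\sigma=0,\pm1$, and $e$ runs over the six unit vectors. The contact constants $g_i=U_i(0)$ are arbitrary. We put $U=U_1+U_2$ and write

$$U_2(z)=-s\,u(z)\quad(z\ne0),\qquad u(0)=0 .$$

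The real number $s$ is the exchange constant. It is varied at fixed $U$. The functions $U$ and $u$ are real and even, and

$$
\sum_z|U(z)|<\infty,\qquad \sum_z|z|^2u(z)<\infty,\qquad u(z)\ge ce^{-C|z|}\quad(z\neq0). \tag{2}
$$

Exponential and van der Waals tails are both allowed.

As in Ref. [6], all atoms in the equilibrium state have $\sigma=+1$. This sector is invariant. With $a_x=a_{x,+1}$ and a chemical potential $\mu$ that absorbs the Zeeman energy, its Hamiltonian is

$$
H_+=-J\sum_{x,e}a_x^\dagger a_{x+e}+\frac12\sum_{x,y}U(x-y):\!n_xn_y\!:-\mu N .
$$

It does not contain $s$. Density waves therefore depend only on $U_1+U_2$, which is the exact form of the $g_1+g_2$ rule of Ref. [6].

Take any infinite-volume limit of the Gibbs states of $H_+$ on periodic boxes. It is a mixture of translation-ergodic KMS states [13], which we call pure phases. Condensed phases are included: for $n_{\max}=1$, $U=0$ and half filling, condensation at low temperature is proved in Ref. [14].

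A pure phase $\langle\cdot\rangle$ is represented by a vector $\Omega$ in its GNS space $\mathcal H$. Let $\tau_x$ be the translations and $L$ the generator of time evolution, so that $L\mathcal X\Omega=[H_+,\mathcal X]\Omega$ for local operators $\mathcal X$. By the KMS property, no nonzero element of the von Neumann algebra annihilates $\Omega$. Let $Q_r=[0,r)^3$ and $M_r=r^{-3}\sum_{x\in Q_r}\tau_x$.

**Lemma 1.** Almost every pure phase satisfies

$$
\langle \mathbb 1(Q_r\text{ is empty})\rangle\le Ce^{-r^2},\qquad
\|M_r\mathcal Y\Omega\|\le C_{\mathcal Y}\,r^{-11/8}\quad(r=1,2,4,\dots). \tag{3}
$$

The first bound holds for all $r$. In the second, $\mathcal Y$ is a bond current $j_e=i(a_0^\dagger a_e-a_e^\dagger a_0)$, or $\mathcal Y=[H_+,\mathcal X]$ with $\mathcal X$ local.

The proof is in the Appendix. From now on we fix such a phase, of density $n=\langle n_0\rangle>0$. Constants may depend on this phase and on $u$.

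### B. Evolution of the transverse spin

Let $f_x=F_x^-/\sqrt2$ and $b_x=a_{x,0}$. A state with one flipped spin has the form $\sum_xf_xX_x$ with $X_x\in\mathcal H$. Its squared norm is $\sum_x\langle X_x,n_xX_x\rangle$. On polarized states,

$$
[H_{\rm hop},f_x]=-J\sum_e(b^\dagger_{x+e}a_x-b_x^\dagger a_{x+e}),\qquad
b_x^\dagger a_y=f_xn_x^{-1}a_x^\dagger a_y,
$$

$$
(\mathbf F_x\!\cdot\!\mathbf F_y-n_xn_y)f_x=n_xf_y-n_yf_x\qquad(x\ne y).
$$

The contact energy is unchanged by the flip, because the spin of the site remains maximal. The Zeeman energy increases by $p-q$.

Put $X_x=\tau_x^KX$, where $\tau_x^K=e^{iK\cdot x}\tau_x$. The amplitude $X$ belongs to the space $\mathcal K$ obtained from $\mathcal H$ with the inner product $(X,Y)=\langle X,n_0Y\rangle$, by discarding the components with $n_0=0$. Norms and adjoints in $\mathcal K$ refer to this product.

The identities above give the exact equation $i\partial_tX=[p-q+\mathcal L_s(K)]X$, with the self-adjoint operator

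$$
\mathcal L_s(K)=A(K)+sW(K), \tag{4}
$$

$$
A(K)=L-Jn_0^{-1}\sum_ea_0^\dagger a_e(\tau_e^K-1),\qquad
W(K)=\sum_zu(z)n_z(1-\tau_z^K).
$$

The exchange part is bounded and nonnegative. Symmetrizing in $z\to-z$ gives $W(K)=B_K^*B_K$, where $B_K:\mathcal K\to\bigoplus_z\mathcal H$ is defined by

$$
(B_KX)_z=[u(z)n_0n_z/2]^{1/2}(\tau_z^K-1)X .
$$

Let $S_s(K,d\omega)$ be the spectral measure of $\mathcal L_s(K)$ in the unit vector $\Omega/\sqrt n$. It is the normalized transverse structure factor:

$$
\langle F_x^+(t)F_0^-\rangle=2n\int\frac{d^3K}{(2\pi)^3}\,e^{iK\cdot x-i(p-q)t}\int e^{-i\omega t}S_s(K,d\omega).
$$

Acting with (4) on $\Omega$ gives the spin balance equation

$$
A(K)\Omega=K\cdot V+O(K^2),\qquad W(K)\Omega=K\cdot V_{\rm ex}+O(K^2), \tag{5}
$$

$$
V=-iJn_0^{-1}\sum_ee\,a_0^\dagger a_e\Omega,\qquad V_{\rm ex}=-i\sum_zz\,u(z)n_z\Omega .
$$

The vector $V$ is the kinetic transverse spin current, which is dropped in the spectrum of Ref. [6]. The vector $sV_{\rm ex}$ is the exchange current.

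At $K=0$ the frequency is exactly $p-q$ at every temperature. At $K\neq0$ the second moment of $S_s$ gives only $|\omega|=O(|K|)$. The first moment does not improve this, because $\mathcal L_s$ is not bounded below at $T>0$.

## III. Transition to long wavelengths

### A. Averaging over the exchange constant

The following estimate is standard [10]. We include its proof.

**Lemma 2.** Let $\mathcal L_s=A+sB^*B$, with $A$ self-adjoint and $B$ bounded. For $\operatorname{Im}\zeta>0$ and every Borel set $I$,

$$
\int_{\mathbb R}\operatorname{Im}\big(B^*f,(\mathcal L_s-\zeta)^{-1}B^*f\big)\,ds\le\pi\|f\|^2,\qquad
\int_{\mathbb R}\|\mathbb 1_I(\mathcal L_s)B^*f\|^2ds\le|I|\,\|f\|^2 . \tag{6}
$$

*Proof.* The function $G(s)=(B^*f,(\mathcal L_s-\zeta)^{-1}B^*f)$ is bounded for $\operatorname{Im}s\le0$ and analytic inside this half-plane. For $v=(\mathcal L_{-i\gamma}-\zeta)^{-1}B^*f$ with $\gamma>0$,

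$$
\operatorname{Im}G(-i\gamma)=\gamma\|Bv\|^2+\operatorname{Im}\zeta\,\|v\|^2\le\|f\|\,\|Bv\| .
$$

Hence $\operatorname{Im}G(-i\gamma)\le\|f\|^2/\gamma$. Poisson's formula gives

$$\int\frac{\gamma^2}{s^2+\gamma^2}\operatorname{Im}G(s)\,ds\le\pi\|f\|^2 .$$

Let $\gamma\to\infty$ to get the first inequality. It says that the Poisson integral of the $s$-integrated spectral measure is at most $\|f\|^2$, which implies the second. ∎

Suppose that $(\mathcal L_s-E_0)X=B^*(f_0+sf_1)+g_s$ for $s$ in an interval $\mathcal I\subset[-s_1,s_1]$. Suppose also that $X,E_0,f_0,f_1$ do not depend on $s$. Dividing by $\mathcal L_s-E_0$ and using (6) yields

$$
\int_{\mathcal I}\|\mathbb 1(|\mathcal L_s-E_0|>E)X\|^2ds\le
\frac{6(\|f_0\|^2+s_1^2\|f_1\|^2)}{E}+\frac{3|\mathcal I|\sup_s\|g_s\|^2}{E^2}. \tag{7}
$$

For $Y\in\mathcal K$ we write $Y\prec(a,b)$ if $Y=B_K^*f+g$ with $\|f\|\le a$ and $\|g\|\le b$. The remaining task is to bring the thermal current to this form.

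### B. The spin current as a divergence

The exchange connects occupied sites only, so empty regions need a weight. Let $\rho$ be the distance, in the maximum norm, from the origin to the nearest occupied site. Put $R=e^{\lambda\rho}$, with $\lambda$ a sufficiently large constant. By (3), $\rho$ is finite and $R$ has all moments. The domain $D(R)$ is invariant under translations.

Denote by $\mathcal S$ the set of vectors $\sum_e(\tau_e-1)\Theta_e$ with $\Theta_e\in D(R)$.

**Lemma 3.** If $n_0Y=\sum_e(\tau_e^K-1)\Theta_e+\Theta$ with $\Theta_e,\Theta\in D(R)$, then

$$Y\prec\Big(C\sum_e\|R\Theta_e\|,\;C\|R\Theta\|\Big).$$

In particular, $n_0Y\in\mathcal S$ implies $Y\prec(C_Y,C_Y|K|)$ for all $K$.

*Proof.* Let $\pi_y$ be the projection on configurations in which $y$ is the occupied site nearest to $0$, with ties broken lexicographically. Let $\pi'_y$ be the analogous projection for the site nearest to $e$. Extend $X\in\mathcal K$ to configurations with empty origin by

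$$\tilde X=\sum_y\pi_y\tau_y^KX .$$

This sum is used only after multiplication by $R^{-1}$. We have $n_0\tilde X=n_0X$ and $\|R^{-1}\tilde X\|\le C\|X\|$. Also,

$$
(\tau_e^K-1)\tilde X=\sum_{y,y'}\pi_y\pi'_{y'}(\tau^K_{y'}-\tau_y^K)X .
$$

The projections $\pi_y\pi'_{y'}$ are mutually orthogonal and bounded by $n_yn_{y'}$. They vanish unless $|y'-y|\le2|y|+2$. Translating by $-y$ and using the lower bound on $u$ in (2), we find

$$
\|R^{-1}(\tau_e^K-1)\tilde X\|^2\le\sum_ye^{-2\lambda|y|}\sum_{0<|z|\le2|y|+2}\|\sqrt{n_0n_z}\,(\tau_z^K-1)X\|^2\le C\|B_KX\|^2 .
$$

Since $(X,Y)=\langle\tilde X,n_0Y\rangle$, summation by parts gives

$$
|(X,Y)|\le C\|B_KX\|\sum_e\|R\Theta_e\|+C\|X\|\,\|R\Theta\| .
$$

The Hahn–Banach theorem, applied on the graph of $B_K$, supplies $f$ and $g$. The last assertion follows from $\tau_e-1=(\tau_e^K-1)+(1-e^{iK\cdot e})\tau_e$. ∎

**Lemma 4.**

(i) Each component of $n_0V$ belongs to $\mathcal S$.

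(ii) For every local operator $\mathcal X$, $n_0A(0)\mathcal X\Omega\in\mathcal S$.

(iii) Let $h$ be a local function of the occupation numbers with $\langle h\rangle=0$, and let $\varepsilon>0$. Then $h\Omega=Y_\varepsilon+\Theta$ with $Y_\varepsilon\in\mathcal S$ and $\|R\Theta\|\le\varepsilon$.

*Proof.* Let $\mathcal Y$ be one of the operators in Lemma 1, and put $Y=\mathcal Y\Omega$. We first show that $Y\in\mathcal S$.

By (3), $Y=\sum_r(M_r-M_{2r})Y$, where the sum runs over dyadic $r$. Use $M_{2r}=\frac18M_r\sum_{v\in\{0,r\}^3}\tau_v$ and expand each $1-\tau_v$ in unit steps. This gives

$$
(M_r-M_{2r})Y=\sum_e(\tau_e-1)\Theta_{r,e}.
$$

Each $\Theta_{r,e}$ is a combination of translates of $M_rY$, and the absolute values of its coefficients sum to at most $Cr$. Thus $\|\Theta_{r,e}\|\le Cr^{-3/8}$.

The bounded operator $\mathcal Y$ commutes with $n_y$ for all $y$ outside a cube of fixed side $\ell$. The event $\rho>b$ forces a cube of side $b-\ell$, disjoint from any given translate of that cube, to be empty. So (3) gives, uniformly in $x$,

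$$\|\mathbb 1(\rho>b)\tau_xY\|\le Ce^{-(b-\ell)^2/2}\qquad(b>\ell).$$

Consequently $\|R\,\mathbb 1(R>r^{1/4})\tau_xY\|\le Cr^{-2}$, and

$$
\|R\Theta_{r,e}\|\le r^{1/4}\cdot Cr^{-3/8}+Cr\cdot r^{-2}.
$$

This is summable over dyadic $r$, so $Y\in\mathcal S$. The same tail bound shows that $\mathcal X\Omega\in D(R)$ for local $\mathcal X$.

Assertions (i) and (ii) now follow from the identities

$$
(a_0^\dagger a_e-a_0^\dagger a_{-e})\Omega=-ij_e\Omega+(\tau_e-1)a_0^\dagger a_{-e}\Omega,
$$

$$
n_0A(0)\mathcal X\Omega=[H_+,n_0\mathcal X]\Omega-J\sum_e(\tau_e-1)a_{-e}^\dagger a_0\mathcal X\Omega .
$$

The second uses $[H_+,n_0]=J\sum_e(a_0^\dagger a_e-a_e^\dagger a_0)$.

For (iii), take $Y_\varepsilon=(1-M_r)h\Omega$ and $\Theta=M_rh\Omega$. The block averages of $h$ are bounded and tend to zero by ergodicity. Since $\langle R^2\rangle<\infty$, we get $\|R\Theta\|\to0$ as $r\to\infty$. ∎

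The dimension enters through the block average of the current. It is of order $r^{-3/2}$ and must be summable after multiplication by $r$.

## IV. Collective excitations for the ferromagnetic phase

### A. Long-wavelength spectrum

**Theorem 1.** Fix $s_0>0$.

(a) For all $K\ne0$ and $\Lambda\ge1$,

$$
\int_{-s_0}^{s_0}S_s\big(K,\{|\omega|>\Lambda K^2\}\big)\,ds\le\frac{C}{\Lambda}.
$$

(b) For every bounded interval $I$,

$$
\limsup_{K\to0}\int_{-s_0}^{s_0}S_s(K,K^2I)\,ds\le C'|I|,
$$

where $C'$ does not depend on $s_0$.

*Proof.* (a) Equation (5) and Lemmas 3 and 4(i) give $A(K)\Omega\prec(C|K|,CK^2)$. Also, $W(K)\Omega=B_K^*(B_K\Omega)$, and $\|B_K\Omega\|\le C|K|$ by (2). Apply (7) with $X=\Omega$, $E_0=0$ and $E=\Lambda K^2$.

(b) Choose $e$ with $|K\cdot e|\ge|K|/\sqrt3$, and write

$$
n_0\Omega=(\tau_e^K-1)\frac{n\,\Omega}{e^{iK\cdot e}-1}+(n_0-n)\Omega .
$$

For small $K$, Lemmas 3 and 4(iii) give

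$$\Omega\prec\big(C/|K|+C_\varepsilon,\;C\varepsilon+C_\varepsilon|K|\big).$$

By (6), $n$ times the integral in (b) is at most

$$
2K^2|I|\,(C/|K|+C_\varepsilon)^2+4s_0(C\varepsilon+C_\varepsilon|K|)^2 .
$$

Let $K\to0$ and then $\varepsilon\to0$. ∎

Let $\Lambda(K)\to\infty$ arbitrarily slowly as $K\to0$. By Theorem 1, the weight in the range

$$K^2/\Lambda\le|\omega|\le\Lambda K^2$$

tends to one in $L^1(ds)$ on every bounded interval of exchange constants. In this sense the dynamical exponent is exactly $2$. The interval may be arbitrarily short and arbitrarily close to $s=0$.

### B. Spin diffusion

For $Y\in\mathcal K$ and $\eta>0$, define the regularized Green–Kubo integral

$$
\mathcal G_s[Y](\eta)=\frac1n\operatorname{Re}\int_0^\infty e^{-\eta t}\big(Y,e^{-it\mathcal L_s(0)}Y\big)dt
=\frac1n\operatorname{Im}\big(Y,(\mathcal L_s(0)-i\eta)^{-1}Y\big).
$$

Fix a unit vector $\hat k$. The transverse diffusion coefficient is $D_s=\mathcal G_s[\hat k\cdot(V+sV_{\rm ex})]$, and the Drude weight is $\lim_{\eta\to0}\eta D_s(\eta)$. The corresponding integral for the kinetic current alone is $\kappa_s=\mathcal G_s[\hat k\cdot V]$.

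**Theorem 2.**

(a) For every $s_0>0$,

$$\sup_{\eta>0}\int_{-s_0}^{s_0}D_s(\eta)\,ds<\infty .$$

(b) For almost every $s$, the Drude weight is zero and $\liminf_{\eta\to0}D_s(\eta)<\infty$. Moreover, $D_s(\eta)=O(|\ln\eta|^{1+\varepsilon})$ as $\eta\to0$, for every $\varepsilon>0$.

(c) For sufficiently large $s_0$ there are constants $0<c<C<\infty$ such that

$$c\le\int_{-s_0}^{s_0}\kappa_s(\eta)\,ds\le C\qquad(0<\eta\le1).$$

*Proof.* (a) At $K=0$, Lemmas 3 and 4(i) give $\hat k\cdot V=B_0^*f$. Directly, $\hat k\cdot V_{\rm ex}=B_0^*f'$ with

$$f'_z=i(\hat k\cdot z)[u(z)n_0n_z/2]^{1/2}\Omega .$$

This vector is square summable by (2). Now (6) gives (a), and also $\int_{\mathbb R}\kappa_s\,ds\le\pi\|f\|^2/n$.

(b) Fatou's lemma gives the finite lower limit, and hence the zero Drude weight. By (a), the series $\sum_jj^{-1-\varepsilon}D_s(2^{-j})$ is locally integrable in $s$, so it is finite almost everywhere. Changing $\eta$ by a factor at most $2$ changes $D_s(\eta)$ by a factor at most $2$. This proves the logarithmic bound.

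(c) The vector $Y=\hat k\cdot V$ has the form $\mathcal X\Omega$ with $\mathcal X$ local and nonzero, so $Y\ne0$. Lemmas 3 and 4(ii) give $A(0)Y=B_0^*f''$. Put

$$v=(A(0)-iW(0)-i\eta)^{-1}Y,\qquad m=\operatorname{Im}(Y,v)=\|B_0v\|^2+\eta\|v\|^2 .$$

Then

$$
\|Y\|^2=\big(Y,(A(0)-iW(0)-i\eta)v\big)\le\big(\|f''\|+\|B_0Y\|+\sqrt\eta\,\|Y\|\big)\sqrt m .
$$

So $m$ is bounded below uniformly for $\eta\le1$. Poisson's formula gives

$$m=\frac n\pi\int\frac{\kappa_s(\eta)}{1+s^2}\,ds .$$

The region $|s|>s_0$ contributes at most $\|f\|^2/s_0^2$ to $m$, and (c) follows. ∎

Thus the current omitted in Ref. [6] has a finite, nonzero averaged Green–Kubo integral.

### C. Dispersion at strong exchange

Regard the occupation numbers as a random network with conductances $u(x-y)n_xn_y$. Its conductivity per atom in the direction $\hat k$ is

$$
\mathcal D=\frac1{2n}\inf_\chi\sum_zu(z)\big\langle n_0n_z(\hat k\cdot z+\chi_z-\chi_0)^2\big\rangle . \tag{8}
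$$

Here $\chi=\chi_0$ runs over real local functions of the occupation numbers, and $\chi_z$ is its translate. The temperature enters through the equal-time distribution of the atoms.

For frozen atoms, the relation between stiffness and conductivity is classical [15]. In the next theorem the atoms move, and the limit $K\to0$ is taken first. The Doppler scale $J|K|$ therefore exceeds the exchange frequency $sK^2$.

**Theorem 3.** We have $0<\mathcal D<\infty$, and for every $\delta>0$,

$$
\lim_{\sigma\to\infty}\;\limsup_{k\to0}\;\frac1\sigma\int_\sigma^{2\sigma}S_s\big(k\hat k,\{|\omega-s\mathcal Dk^2|>\delta sk^2\}\big)\,ds=0 .
$$

*Proof.* Define

$$F^\chi_z=[u(z)n_0n_z/2]^{1/2}(\hat k\cdot z+\chi_z-\chi_0)\Omega .$$

Thus $F^\chi=F^0+B_0\chi\Omega$. Let $F$ be the element of least norm in the closure of this affine space. Then

$$\|F\|^2=\langle F^0,F\rangle=n\mathcal D<\infty .$$

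The vector $B_0^*F$ is given by a real function of the occupation numbers and is orthogonal to every $\chi\Omega$. Hence $B_0^*F=0$.

Fix $\varepsilon>0$ and choose $\chi$ with $\|F^\chi-F\|\le\varepsilon$. For $K=k\hat k$ with $k>0$, take the trial vector

$$X=(1+ik\chi)\Omega .$$

By (2) and dominated convergence,

$$
B_KX=ikF^\chi+o(k),\qquad B_K^*F=(B_K-B_0)^*F=-ik\,n_0^{-1}h\Omega+o(k),
$$

where

$$
h\Omega=\sum_z(\hat k\cdot z)\,\tau_{-z}[u(z)n_0n_z/2]^{1/2}F_z .
$$

The function $h$ is square integrable and vanishes when $n_0=0$. Its mean is $\langle F^0,F\rangle=n\mathcal D$.

Approximate $h-\mathcal Dn_0$ in mean square by a local function that has zero mean and vanishes when $n_0=0$. Lemmas 3 and 4(iii) then give

$$(n_0^{-1}h-\mathcal D)\Omega\prec(C_\varepsilon,\;C\varepsilon+C_\varepsilon k).$$

Since $W(K)X=B_K^*(B_KX-ikF)+ikB_K^*F$ and $X-\Omega=O(k)$, we obtain for small $k$

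$$
(W(K)-\mathcal Dk^2)X\prec(2\varepsilon k,\;C\varepsilon k^2). \tag{9}
$$

Next, $\|A(K)-A(0)\|\le Ck$. Lemmas 3 and 4(i),(ii) give

$$
A(K)X=A(K)\Omega+ikA(0)\chi\Omega+O(k^2)\prec(C_\varepsilon k,\;C_\varepsilon k^2). \tag{10}
$$

Divide $[\sigma,2\sigma]$ into $m\ge2\mathcal D/\delta$ equal intervals with centers $s_j$. On the $j$-th interval put $E_0=s_j\mathcal Dk^2$ and $E=\delta\sigma k^2/2$. The frequency set in the theorem is contained in $\{|\omega-E_0|>E\}$, and

$$
(\mathcal L_s-E_0)X=A(K)X+s\,(W(K)-\mathcal Dk^2)X+(s-s_j)\mathcal Dk^2X .
$$

Apply (7) with (9) and (10), and sum over $j$. The upper limit as $k\to0$ of the average in the theorem is at most

$$
\frac{Cm}{\delta}\Big(\frac{C_\varepsilon^2}{\sigma^2}+\varepsilon^2\Big)+\frac C{\delta^2}\Big(\frac{C_\varepsilon}\sigma+\varepsilon+\frac{\mathcal D}m\Big)^2 .
$$

Let $\sigma\to\infty$, then $\varepsilon\to0$, then $m\to\infty$. This proves the limit.

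If $\mathcal D$ were zero, the averaged weight in $|\omega|\le2\delta\sigma k^2$ would tend to one. Theorem 1(b) bounds this weight by $4C'\delta$, which is a contradiction for small $\delta$. ∎

In the sense of Theorem 3, the spin-wave frequency at strong exchange is

$$p-q+s\,\mathcal D\,K^2\,[1+o(1)]$$

at every temperature.

## V. Conclusion

The spin-wave result of Ref. [6] has been extended, on the lattice, to arbitrary temperature and interaction strength, with the thermal spin current included exactly. The frequency $p-q$ is exact at $K=0$, and deviations from it occur on the scale $K^2$. Ballistic transverse spin transport is absent for almost every exchange constant, and the averaged diffusion coefficient is bounded. At strong exchange the line is sharp, with stiffness given by (8).

The results have the following limitations:

- They concern the fully polarized state, a finite on-site occupancy, and an exchange potential that is nonzero at all distances. The continuum gas and the sound branches are not treated.
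- They are averaged in $s$ or hold for almost every $s$. Exceptional exchange constants are not excluded.
- The existence of $\lim_{\eta\to0}D_s(\eta)$ and a Lorentzian line shape at finite $s$ are not proved.
- The positive lower bound in Theorem 2 is for the kinetic current, averaged over both signs of $s$.

## Appendix: Equilibrium estimates

We prove Lemma 1. We first work in a periodic box, with constants independent of its size.

**Empty cubes.** Let $N_Q$ be the number of atoms in $Q=Q_r$, and put $Z_\theta=\operatorname{Tr}e^{-\beta H_+-\theta N_Q}$ for $0\le\theta\le1$. A Gibbs state with Hamiltonian $H'$ obeys the energy–entropy inequality [13]

$$
\beta\langle\mathcal X^\dagger[H',\mathcal X]\rangle\ge\langle\mathcal X^\dagger\mathcal X\rangle\ln\frac{\langle\mathcal X^\dagger\mathcal X\rangle}{\langle\mathcal X\mathcal X^\dagger\rangle}.
$$

Take $H'=H_++T\theta N_Q$ and $\mathcal X=a_x^\dagger$. The left side is bounded, while $\langle a_xa_x^\dagger\rangle\ge1-\langle n_x\rangle$. Hence $\langle n_x\rangle_\theta\ge c>0$ at every site. Integrating $\partial_\theta\ln Z_\theta=-\langle N_Q\rangle_\theta$ gives $Z_1\le e^{-cr^3}Z_0$.

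For $0\le\alpha\le1$, the operator $H(\alpha)=e^{\alpha N_Q}H_+e^{-\alpha N_Q}$ differs from $H_+$ only on bonds crossing the boundary of $Q$. So $\|H(\alpha)-H_+\|\le Cr^2$. We have the exact factorization

$$
e^{-\beta H_+}e^{-N_Q}=\prod_{j=0}^{m-1}e^{-\beta H(j/m)/m}e^{-N_Q/m},
$$

with $j$ increasing from left to right. Apply Hölder's inequality with Schatten $m$-norms. As $m\to\infty$, the $m$-th power of the norm of the factor with $j/m=\alpha$ tends, uniformly in $\alpha$, to

$$\operatorname{Tr}e^{-\beta\operatorname{Re}H(\alpha)-N_Q}\le e^{Cr^2}Z_1 .$$

Therefore

$$
\langle\mathbb 1(Q_r\text{ is empty})\rangle\le\langle e^{-N_Q}\rangle\le e^{Cr^2-cr^3}. \tag{11}
$$

**Block fluctuations.** For self-adjoint $Y$, define

$$b(Y)=Z_0^{-1}\int_0^1\operatorname{Tr}\big(e^{-\alpha\beta H_+}Ye^{-(1-\alpha)\beta H_+}Y\big)d\alpha .$$

The inequality $x\coth x\le1+x^2/3$, applied in the energy basis, gives [14]

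$$
\langle Y^2\rangle\le b(Y)+\frac\beta{12}\langle[Y,[H_+,Y]]\rangle .
$$

Let $Y$ be the sum of the translates of $\mathcal Y$ over $Q_r$. The double commutator is $O(r^3)$ because $U$ is summable. It remains to bound $b(Y)$ in two cases.

1. Let $\mathcal Y=i[H_+,\mathcal X]$ with $\mathcal X$ local and self-adjoint, and let $X$ be the block sum of $\mathcal X$. Then $b(Y)=\beta^{-1}\langle[X,[H_+,X]]\rangle=O(r^3)$.

2. Let $\mathcal Y=j_e$. Multiply the hopping amplitudes on the bonds $(x,x+e)$, $x\in Q_r$, by $e^{\pm i\theta}$. At $\theta=0$, every term in the expansion of the partition function in powers of $J$ is nonnegative. The partition function is therefore maximal at $\theta=0$. Its second derivative there is nonpositive, which gives
$$
\beta^2J^2\,b(Y)\le\beta J\sum_{x\in Q_r}\langle a_x^\dagger a_{x+e}+a_{x+e}^\dagger a_x\rangle\le Cr^3 .
$$

In both cases,

$$
\big\langle(r^{-3}Y)^2\big\rangle\le Cr^{-3}. \tag{12}
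$$

**Pure phases.** Bounds (11) and (12) pass to the infinite-volume limit. In the limit state the two series

$$
\sum_re^{r^2}\langle\mathbb 1(Q_r\text{ is empty})\rangle,\qquad
\sum_{r\ \rm dyadic}r^{11/4}\big\langle(r^{-3}Y)^2\big\rangle
$$

converge. Their terms are expectations of positive operators, so the series also converge in almost every ergodic component. This holds simultaneously for the bond currents and for a countable self-adjoint linear basis of the local operators. Equation (3) follows. ∎
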